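# Steklov operators with prescribed essential spectrum and spectral type in perforated discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega$ be a disc from which countably many disjoint round holes of finite total circumference are removed, and let $\Lambda$ be its Dirichlet-to-Neumann operator. Hempel, Seco and Simon proved that every closed subset of $[0,\infty)$ containing $0$ is the essential spectrum of the Neumann Laplacian on some bounded domain. We solve the corresponding problem for the Steklov spectrum: every closed subset of $[0,\infty)$ is the essential spectrum of such an operator $\Lambda$. The absolutely continuous part of $\Lambda$ can be prescribed at the same time, with arbitrary multiplicities. We also prove an exact realization theorem. Every bounded non-negative operator with simple spectrum and non-trivial kernel is unitarily equivalent to the whole low-lying part of $\Lambda$, for a disc whose holes accumulate at most at its centre. In particular, every compactly supported singular continuous spectral type on $[0,\infty)$ occurs.

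## 1. Introduction

The construction of domains with preassigned spectral properties has a long history for the Neumann Laplacian. Y. Colin de Verdière [4] prescribed finitely many of its eigenvalues. R. Hempel, L. Seco and B. Simon [9] showed that its essential spectrum on a bounded domain can be any closed subset of $[0,\infty)$ containing $0$. A bounded part of the discrete spectrum was subsequently controlled in [8], and B. Simon [17] found a bounded planar domain with absolutely continuous spectrum $[0,\infty)$. We refer to [3] for a survey.

Much less is known for the Steklov problem
$$
\Delta u=0\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}=\lambda u\ \text{ on }\partial\Omega ,
$$
whose spectrum is that of the Dirichlet-to-Neumann operator $\Lambda$. On a bounded Lipschitz domain this spectrum is discrete. P. Jammes [10] prescribed a finite part of it on manifolds of dimension at least three by varying the metric.

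S. A. Nazarov and J. Taskinen [14] discovered that a sharp peak produces essential Steklov spectrum in a bounded domain. Related results for cusps and for the water-wave problem are in [13, 15, 16]. Where the essential spectrum was determined in these examples, it is a half-line. W. Arendt and A. F. M. ter Elst [2] constructed $\Lambda$ on every bounded domain whose boundary has finite measure. As far as we know, it has remained open which sets can be the essential spectrum of $\Lambda$, and whether $\Lambda$ can have singular continuous spectrum.

We answer both questions in the plane, using only discs with round holes. Theorem 2.1 states that for every non-negative self-adjoint operator $A$ there is such a domain with
$$
\sigma_{\rm ess}(\Lambda)=\sigma_{\rm ess}(A),\qquad \Lambda_{\rm ac}\cong A_{\rm ac}. \tag{1.1}
$$
Here $\cong$ denotes unitary equivalence, and $A_{\rm ac}$ is the absolutely continuous part of $A$. Thus the essential Steklov spectra of bounded planar domains are exactly the closed subsets of $[0,\infty)$. The set is not required to contain $0$.

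Theorem 2.2 gives complete control of the spectral type on a bounded interval. If $A\ge0$ is bounded, has simple spectrum and has a kernel, then there is a domain with
$$
\Lambda\cong A\oplus B, \tag{1.2}
$$
where $B$ has discrete spectrum lying above any given threshold. We do not know of such a statement even for the Neumann Laplacian.

We obtain (1.1) by comparing $\Lambda$ with a difference operator modulo the trace class. Such a comparison cannot give (1.2), because singular continuous spectrum can be destroyed by arbitrarily small perturbations of rank one. For (1.2) we adjust infinitely many geometric parameters so that one spectral measure of $\Lambda$ takes the required form exactly. We then prove that this measure describes the entire low-lying part of $\Lambda$.

Reducing the problem to a weighted graph and removing the error by a topological argument are ideas from the prescription of finitely many eigenvalues [4, 8]. Here a single smallness condition has to work for any number of vertices. Each vertex is a cluster of holes whose circumferences are proportional to the areas of their cells, which is the scaling of Steklov homogenization [6, 7]. To control the clusters we use trace and extension estimates for small holes, in the form given by A. Khrabustovskyi and J. Taskinen [12].

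Section 2 contains the definitions, the main results and the construction of the domains. The estimates are collected in Section 3, and the two theorems are proved in Section 4.

## 2. Problem setting

### 2.1. Geometry

We identify $\mathbb R^2$ with $\mathbb C$ and write $\mathscr B(z,r)$ for the open disc with centre $z$ and radius $r$. A *perforated disc* is a connected open set
$$
\Omega=\mathscr B(0,R)\setminus\Big(Z\cup\bigcup_k\overline{D_k}\Big).
$$
Here the *holes* $\overline{D_k}\subset\mathscr B(0,R)$ are finitely or countably many pairwise disjoint closed discs with summable radii, and $Z$ is the set of points at which they accumulate. We require $Z$ to be a countable subset of $\mathscr B(0,R)$ that does not meet the holes. The set $\Gamma=\partial\Omega\setminus Z$ is a union of circles of finite total length, and we equip it with arc length.

### 2.2. The operator $\Lambda$

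Let $\mathscr H$ be the space of functions on $\Omega$ that are of class $H^1$ near each point of $\overline\Omega\setminus Z$ and satisfy
$$
\|u\|_{\mathscr H}^2:=\|\nabla u\|^2_{L^2(\Omega)}+\|u\|^2_{L^2(\Gamma)}<\infty .
$$
It is complete, by connectedness and the local Poincaré inequality. The trace map $\gamma:\mathscr H\to L^2(\Gamma)$ is a contraction with dense range. We set
$$
\mathscr R:=\gamma\gamma^*,\qquad \Lambda:=\mathscr R^{-1}-\mathrm I .
$$
Then $\Lambda$ is a non-negative self-adjoint operator in $L^2(\Gamma)$, and its kernel consists of the constants. The equality $\Lambda f=g$ means that $f=\gamma u$ for a unique $u\in\mathscr H$ satisfying
$$
(\nabla u,\nabla v)_{L^2(\Omega)}=(g,v)_{L^2(\Gamma)}\qquad\text{for all }v\in\mathscr H. \tag{2.1}
$$
This $u$ is the harmonic extension of $f$.

No choice of boundary condition on $Z$ is involved. Indeed, bounded functions are dense in $\mathscr H$, and $Z$ has zero capacity. Hence the functions that are smooth up to $\Gamma$ and vanish near $Z$ are dense. For these, the divergence theorem applied to $z|u|^2$ bounds $\|u\|_{L^2(\Omega)}$ by a multiple of $\|u\|_{\mathscr H}$. So $\mathscr H$ is contained in $H^1(\Omega)$ and is the completion of $H^1(\Omega)\cap C(\overline\Omega)$, and $\Lambda$ is the operator defined in [2].

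### 2.3. Main results

**Theorem 2.1.** *Let $A$ be a non-negative self-adjoint operator in a separable Hilbert space, and let $\varepsilon>0$. There is a perforated disc with $R=1$, whose holes have total circumference less than $\varepsilon$, such that*
$$
\sigma_{\rm ess}(\Lambda)=\sigma_{\rm ess}(A)\qquad\text{and}\qquad\Lambda_{\rm ac}\cong A_{\rm ac}.
$$
*If $A$ has no absolutely continuous part, $Z$ can be taken to be a single point. In particular, every closed subset of $[0,\infty)$ is the essential Steklov spectrum of a perforated disc whose boundary is smooth away from one point.*

Recall that an operator has *simple spectrum* if it has a cyclic vector.

**Theorem 2.2.** *Let $A$ be a bounded non-negative self-adjoint operator with simple spectrum and $\ker A\neq\{0\}$. Let $E>\|A\|$. There is a perforated disc with $Z\subset\{0\}$ such that*
$$
\Lambda\cong A\oplus B,
$$
*where $B\ge E$ and $B$ has compact resolvent.*

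*Remark 2.3.* In other words, every compactly supported finite measure on $[0,\infty)$ with an atom at $0$ represents the spectral type of some $\Lambda$ below $E$. For example, the Steklov spectrum in $(0,E)$ can be

- purely singular continuous, filling a given interval or a given Cantor set;
- pure point, with a given bounded countable set as its exact set of eigenvalues;
- absolutely continuous on a given interval, with exactly a given countable set of embedded eigenvalues.

*Remark 2.4.* The condition on $\ker A$ is necessary because $\Lambda$ annihilates constants. The summand $B$ is necessary because $\Lambda$ is unbounded. We do not prove exact realization for unbounded operators or for higher multiplicities. For those, we obtain only Theorem 2.1.

### 2.4. Domains built from strings

Let $\mathbf A=\{1<|z|<4\}$. Given $L>0$ and an integer $n$ with
$$
n\ge\max\{L,L^{-1}\}, \tag{2.2}
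$$
divide the square $[2,3]\times[0,1]\subset\mathbf A$ into $n^2$ equal square cells. At the centre of each cell place a closed disc of radius $d=L/(2\pi n^2)$. Let $K(L,n)$ be the union of these discs. Its boundary has length $L$. Since $2d<1/(2n)$, the doubled discs stay inside their cells.

A *string* is a finite or infinite sequence of pairs of positive numbers $(m_j,\ell_j)$, $j\ge1$. Suppose we are given $R>0$ and strings $(m_{\alpha,j},\ell_{\alpha,j})$ with $\sum_{\alpha,j}m_{\alpha,j}<\infty$. The label $\alpha$ either equals $1$ or runs through $\mathbb N$. Put
$$
z_\alpha=R\big(2^{-\alpha}-\tfrac12\big),\qquad r_{\alpha,0}=2^{-\alpha-3}R,\qquad r_{\alpha,j}=\tfrac14e^{-2\pi\ell_{\alpha,j}}\,r_{\alpha,j-1}.
$$
The discs $\mathscr B(z_\alpha,r_{\alpha,0})$ have disjoint closures. We define $\Omega$ as the union of the following sets.

- The outer *chamber* is $Y_0=\mathscr B(0,R)\setminus\overline{\bigcup_\alpha\mathscr B(z_\alpha,r_{\alpha,0})}$.
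- The *necks* are $T_{\alpha,j}=\{4r_{\alpha,j}\le|z-z_\alpha|\le r_{\alpha,j-1}\}$.
- The other *chambers* are $Y_{\alpha,j}=z_\alpha+r_{\alpha,j}\big(\mathbf A\setminus K(L_{\alpha,j},n_{\alpha,j})\big)$. Here $L_{\alpha,j}=m_{\alpha,j}/r_{\alpha,j}$, and $n_{\alpha,j}$ is any integer satisfying (2.2).

If a string has finite length $N$, we add the disc $\{|z-z_\alpha|\le r_{\alpha,N}\}$ to its last chamber.

The result is a perforated disc. The set $Z$ consists of the centres $z_\alpha$ of the infinite strings, together with the point $-R/2$ if there are infinitely many strings.

Let $\mathbb I$ be the index set consisting of $0$ and all pairs $(\alpha,j)$. The predecessor of $i=(\alpha,j)$ is $i'=(\alpha,j-1)$, where $(\alpha,0):=0$. Let $\Gamma_0=\partial\mathscr B(0,R)$ and $m_0=2\pi R$. For $i\ne0$, let $\Gamma_i$ be the union of the boundaries of the holes in $Y_i$. Then $\Gamma_i$ has length $m_i$ for every $i\in\mathbb I$.

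On the neck $T_i$, $i=(\alpha,j)$, we use the conformal coordinates
$$
z=z_\alpha+r_{\alpha,j-1}e^{-2\pi(t+\mathrm i\theta)},\qquad t\in[0,\ell_i],\quad\theta\in\mathbb R/\mathbb Z.
$$
They preserve the Dirichlet integral. The circle $t=0$ borders $Y_{i'}$, and the circle $t=\ell_i$ borders $Y_i$.

## 3. Auxiliary estimates

Throughout this section $\Omega$ is a domain from Subsection 2.4. We write $\langle u\rangle_S$ for the mean value of $u$ over $S$. The letter $C$ denotes absolute constants. In particular, they do not depend on $R$, the strings or the integers $n_i$.

**Lemma 3.1.** *Let $i\in\mathbb I$, and let $S$ be either $\Gamma_i$ or a circle along which $Y_i$ meets a neck. Then*
$$
\big\langle|u-\langle u\rangle_{\Gamma_i}|^2\big\rangle_S\le C\|\nabla u\|^2_{L^2(Y_i)}\qquad\text{for all }u\in\mathscr H. \tag{3.1}
$$
*The one exception is $i=0$ and $S\subset T_{\alpha,1}$, where $C$ must be replaced by a constant $C_\alpha\ge1$ depending only on $\alpha$.*

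*Proof.* Both sides are invariant under dilations. For $i=0$ take $R=1$. The chamber $Y_0$ contains the fixed smooth domain
$$
\mathscr B(0,1)\setminus\Big(\overline{\mathscr B(-\tfrac12,\tfrac34 2^{-\alpha})}\cup\bigcup_{\beta\le\alpha}\overline{\mathscr B(z_\beta,r_{\beta,0})}\Big).
$$
The trace and Poincaré inequalities on this domain give the claim. For $S=\Gamma_0$ we use $\alpha=1$.

For $i\neq0$ it suffices to work on $\mathbf A\setminus K$ with $K=K(L,n)$. We use the extension and trace estimates of [12, Lemmas 3.8 and 3.2], whose proofs are short for round holes.

Extend $u$ harmonically into each hole. The energy in a hole is at most $C$ times the energy in the concentric annulus with radii $d$ and $2d$. This follows from the trace and Poincaré inequalities for $d=1$ and from scaling. Subtracting a constant, we may assume $\langle u\rangle_{\mathbf A}=0$. Then
$$
\|u\|^2_{L^2(\mathbf A)}+\|u\|^2_{L^2(\partial\mathbf A)}\le C\|\nabla u\|^2_{L^2(\mathbf A\setminus K)}. \tag{3.2}
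$$
In polar coordinates around the centre of a hole, for $d<r<1/(2n)$,
$$
|u(d,\varphi)|^2\le2|u(r,\varphi)|^2+2\ln\frac1{2nd}\int_d^{1/(2n)}|\partial_su(s,\varphi)|^2s\,ds .
$$
Average over $\varphi$, over $r\in(\frac1{4n},\frac1{2n})$ and over the $n^2$ holes. Since $1/(2nd)\le\pi n^2$ by (2.2), we obtain
$$
\langle|u|^2\rangle_{\partial K}\le C\|u\|^2_{L^2(\mathbf A)}+Cn^{-2}\ln(\pi n^2)\|\nabla u\|^2_{L^2(\mathbf A\setminus K)}\le C\|\nabla u\|^2_{L^2(\mathbf A\setminus K)}.
$$
This also bounds $|\langle u\rangle_{\partial K}|^2$. Together with (3.2) it gives (3.1). $\square$

We next introduce the difference operator. Identify the weighted space $\ell^2(\mathbb I,m)$ with the subspace of $L^2(\Gamma)$ of functions that are constant on each $\Gamma_i$. Let $P$ be the orthogonal projection onto it. Let $J$ be the self-adjoint operator in $\ell^2(\mathbb I,m)$ given by the closed form
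$$
\mathfrak q[w]=\sum_{i\ne0}\frac{|w_i-w_{i'}|^2}{\ell_i}.
$$
The domain $\mathfrak h$ of this form consists of all $w\in\ell^2(\mathbb I,m)$ with $\mathfrak q[w]<\infty$, and $\|w\|_{\mathfrak h}^2=\mathfrak q[w]+\|w\|^2$. We set
$$
\mathscr R_0:=(J+\mathrm I)^{-1}P,\qquad X:=\mathscr R-\mathscr R_0 .
$$
When there is only one string, we write $j$ instead of $(1,j)$.

**Lemma 3.2.** *The operator $X$ is non-negative. Moreover:*

*(i) For a single string, $\|X\|\le C\big(\sup_{j\ge0}m_j+\sup_{j\ge1}\ell_j^{-1}\big)$. If the string is finite, or if $\ell_j\to\infty$, then $X$ is compact.*

*(ii) If $\sum_{\alpha,j}C_\alpha\ell_{\alpha,j}^{-1/2}<\infty$, then $X$ is compact and $PX$ is of trace class.*

*Proof.* For $w\in\mathfrak h$, let $\mathscr Ew$ be the continuous function that equals $w_i$ on $Y_i$ and is affine in $t$ on every neck. The map $\mathscr E:\mathfrak h\to\mathscr H$ is an isometry, and $\gamma\mathscr E$ is the inclusion of $\mathfrak h$ in $L^2(\Gamma)$. Hence $(\gamma\mathscr E)(\gamma\mathscr E)^*=\mathscr R_0$. If $\Pi$ is the orthogonal projection onto $\mathscr H\ominus\mathscr E\mathfrak h$, it follows that
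$$
X=(\gamma\Pi)(\gamma\Pi)^*\ge0. \tag{3.3}
$$
We estimate $(\mathrm I-P)\gamma$ and $P\gamma\Pi$ separately.

By Lemma 3.1,
$$
\|u-\langle u\rangle_{\Gamma_i}\|^2_{L^2(\Gamma_i)}\le Cm_i\|\nabla u\|^2_{L^2(Y_i)}.
$$
Therefore $\|(\mathrm I-P)\gamma\|^2\le C\sup_im_i$. The trace on each $\Gamma_i$ is compact and the $m_i$ are summable, so the same inequality shows that $(\mathrm I-P)\gamma$ is compact.

For $u\in\mathscr H$ put $w=P\gamma u$, so that $w_i=\langle u\rangle_{\Gamma_i}$. Let $h_i$ be the mean of $u$ over the circle $t=\ell_i$ of $T_i$ minus its mean over the circle $t=0$. Then $|h_i|^2\le\ell_i\|\nabla u\|^2_{L^2(T_i)}$. Define
$$
b_i(u):=h_i-(w_i-w_{i'}),\qquad Qu:=\big(\ell_i^{-1/2}b_i(u)\big)_{i\neq0}.
$$
For $i=(\alpha,j)$, Lemma 3.1 gives $|b_i(u)|\le CC_\alpha\|\nabla u\|_{L^2(Y_i\cup Y_{i'})}$.

We regard $Q$ as an operator into the unweighted space $\ell^2$. In case (i) we may assume $\sup_j\ell_j^{-1}<\infty$. Then $\|Q\|^2\le C\sup_j\ell_j^{-1}$, and $Q$ is compact if the string is finite or $\ell_j\to\infty$. In case (ii), $Q$ is a sum of rank one operators with summable norms, so it is of trace class. In both cases $w\in\mathfrak h$.

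Now let $u=\Pi u$. Then
$$
0=(u,\mathscr Ew)_{\mathscr H}=\sum_{i\ne0}\frac{h_i\,\overline{(w_i-w_{i'})}}{\ell_i}+\|w\|^2=\|w\|^2_{\mathfrak h}+\sum_{i\ne0}\frac{b_i(u)\,\overline{(w_i-w_{i'})}}{\ell_i}.
$$
By the Cauchy–Schwarz inequality, $\|w\|\le\|w\|_{\mathfrak h}\le\|Qu\|$. Thus $P\gamma\Pi$ is $Q\Pi$ followed by a contraction. All the assertions now follow from (3.3). $\square$

In the remaining lemmas there is a single string, and we assume
$$
m_0\le\tfrac18,\qquad M:=\sum_{j\ge0}m_j\le4m_0,\qquad\|J\|\le2. \tag{3.4}
$$
In the orthonormal basis $e_j=m_j^{-1/2}\mathbb 1_{\Gamma_j}$, the operator $J$ is a Jacobi matrix:
$$
(Je_j,e_j)=\frac{\ell_j^{-1}+\ell_{j+1}^{-1}}{m_j},\qquad (Je_{j-1},e_j)=-a_j,\qquad a_j:=\frac1{\ell_j\sqrt{m_{j-1}m_j}}. \tag{3.5}
$$
Terms that refer to absent necks are omitted. From (3.4) we get
$$
\ell_j^{-1}\le2\min\{m_{j-1},m_j\}\le8m_0\le1. \tag{3.6}
$$
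In particular, $\ell_j\to\infty$ for an infinite string.

For $j\ge1$, let $\phi_j\in\mathscr H$ be the function that equals $1-t/\ell_j$ on $T_j$, equals $1$ on the outer side of $T_j$, and equals $0$ on the inner side. Let $\chi_j$ be multiplication by its trace, that is, by the indicator function of $\Gamma_0\cup\dots\cup\Gamma_{j-1}$.

**Lemma 3.3.** *For a finite string satisfying (3.4),*
$$
\|[\mathscr R_0,\chi_j]\|+\|[\mathscr R,\chi_j]\|\le Ca_j .
$$

*Proof.* The bound for $\mathscr R_0$ holds because $\chi_j$ commutes with $P$ and $\|[J,\chi_j]\|=a_j$.

Let $f,g\in L^2(\Gamma)$ be unit vectors, and put $u=\gamma^*f$ and $v=\gamma^*g$. These functions are harmonic and have norm at most $1$ in $\mathscr H$. We have
$$
([\mathscr R,\chi_j]f,g)=(u,\phi_jv)_{\mathscr H}-(\phi_ju,v)_{\mathscr H}=-\frac1{\ell_j}\int_{T_j}\big(\bar v\,\partial_tu-u\,\partial_t\bar v\big)\,dt\,d\theta .
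$$
Split $u$ and $v$ into their means over $\theta$, denoted by $u_0(t)$ and $v_0(t)$, and the remainders. The mixed terms integrate to zero. By Wirtinger's inequality, the remainders contribute at most $C/\ell_j\le Ca_j$.

The means are affine in $t$. Their contribution therefore has modulus
$$
\ell_j^{-1}\big|u_0(\ell_j)\overline{v_0(0)}-u_0(0)\overline{v_0(\ell_j)}\big|.
$$
By Lemma 3.1, $|u_0(0)|\le Cm_{j-1}^{-1/2}$ and $|u_0(\ell_j)|\le Cm_j^{-1/2}$, and the same holds for $v_0$. So this contribution is also at most $Ca_j$. $\square$

The next lemma shows that the single vector $e_0$ detects the whole low-lying part of $\Lambda$.

**Lemma 3.4.** *There is an absolute constant $m_*\in(0,\frac18]$ with the following property. Suppose that an infinite string satisfies (3.4) with $m_0\le m_*$. Let $\mathcal L$ be the spectral subspace of $\Lambda$ for $[0,2]$. Then the projection of $e_0$ onto $\mathcal L$ is cyclic for $\Lambda|_{\mathcal L}$.*

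*Proof.* Let $\mathcal M$ be the orthogonal complement in $\mathcal L$ of the cyclic subspace. It is invariant under $\Lambda$ and orthogonal to $e_0$, and $\|\Lambda|_{\mathcal M}\|\le2$. Define
$$
\xi_j=\sup|\langle f\rangle_{\Gamma_j}|,\qquad\beta_j=\sup\|\nabla u\|_{L^2(Y_j)},\qquad\omega_j=\max_{k\le j}(\xi_k+\beta_k).
$$
The suprema are taken over $f\in\mathcal M$ with $\|f\|\le1$, and $u$ is the harmonic extension of $f$. Then $\xi_0=0$ and $\beta_j\le\sqrt2$. We put $\omega_{-1}=0$ and, within this proof, $\ell_0=1$.

Fix such an $f$. Since $\Lambda f/2$ also belongs to the unit ball of $\mathcal M$, Lemma 3.1 gives
$$
|\langle\Lambda f\rangle_{\Gamma_j}|\le2\xi_j,\qquad\|\Lambda f\|_{L^2(\Gamma_j)}\le C\sqrt{m_j}\,(\xi_j+\beta_j). \tag{3.7}
$$

*The mean values.* On $T_j$, the mean of $u$ over $\theta$ is affine in $t$. Call its slope $F_j$. Taking $v=\phi_j$ in (2.1) gives $F_j=-\sum_{k<j}\int_{\Gamma_k}\Lambda f$, so
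$$
|F_j|\le2M\max_{k<j}\xi_k. \tag{3.8}
$$
The mean changes by $\ell_jF_j$ along $T_j$. Applying Lemma 3.1 in the two adjacent chambers, we find
$$
\xi_j\le C\ell_j\omega_{j-1}+C\beta_j. \tag{3.9}
$$
This is trivially true for $j=0$ as well.

*The gradients.* Let $v=u-\langle f\rangle_{\Gamma_j}$ on $Y_j$. Extend $v$ harmonically into each adjacent neck, with value zero at the far end, and extend it by zero elsewhere.

Consider one adjacent neck $T$, of length $\ell$, on which the mean of $u$ has slope $F$. Let $p_k$ and $q_k$ be the Fourier coefficients of $u$ on its near and far ends. Separation of variables gives
$$
(\nabla u,\nabla v)_{L^2(T)}=\pm F\,\overline{(p_0-\langle f\rangle_{\Gamma_j})}+\sum_{k\ne0}2\pi|k|\Big(|p_k|^2\coth(2\pi|k|\ell)-\frac{q_k\overline{p_k}}{\sinh(2\pi|k|\ell)}\Big).
$$
Since $\ell\ge1$, we have $2\pi|k|/\sinh(2\pi|k|\ell)\le Ce^{-\ell}$. Let $Y'$ be the chamber at the far end. Dropping the non-negative terms and using Lemma 3.1, we get
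$$
\operatorname{Re}(\nabla u,\nabla v)_{L^2(T)}\ge-C\big(|F|+e^{-\ell}\|\nabla u\|_{L^2(Y')}\big)\|\nabla u\|_{L^2(Y_j)}.
$$
By (3.7) and Lemma 3.1 we also have
$$
|(\Lambda f,v)_{L^2(\Gamma)}|\le Cm_j(\xi_j+\beta_j)\|\nabla u\|_{L^2(Y_j)}.
$$
Insert $v$ in (2.1), use (3.8) for both necks, and take the supremum over $f$. The result is
$$
\beta_j\le CM(\xi_j+\beta_j)+C\omega_{j-1}+Ce^{-\ell_{j+1}}\beta_{j+1}. \tag{3.10}
$$

*Iteration.* Substitute (3.9) in (3.10). If $m_*$ is small, the term $CM\beta_j$ is absorbed by the left-hand side. Using (3.9) once more, we obtain an absolute constant $C_*\ge1$ such that
$$
\omega_j\le C_*\big(\ell_j\omega_{j-1}+e^{-\ell_{j+1}}\beta_{j+1}\big),\qquad j\ge0. \tag{3.11}
$$
By (3.6), we can decrease $m_*$ so that $4C_*^2\ell_je^{-\ell_j}\le1$ for all $j\ge1$. We claim that
$$
\omega_j\le2C_*e^{-\ell_{j+1}}\beta_{j+1}.
$$
For $j=0$ this follows from (3.11). If it holds for $j-1$, then $C_*\ell_j\omega_{j-1}\le\beta_j/2\le\omega_j/2$, and (3.11) gives it for $j$.

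Consequently $\beta_j\le\omega_j\le\beta_{j+1}/2$ for all $j$. The sequence $\beta_j$ is bounded, so all $\beta_j$ and $\omega_j$ vanish. Hence $\mathcal M=\{0\}$. $\square$

**Lemma 3.5.** *Let finite strings of lengths tending to infinity converge entrywise to an infinite string. Suppose that all of them satisfy (3.4), with the same $m_0$ and the same integers $n_j$. Then the spectral measures of $\mathscr R$ at the vector $e_0$ converge weakly to that of the limiting domain.*

*Proof.* Fix $\tau>0$. For any of these domains put
$$
W:=((\Lambda+\tau)^{-1}e_0,e_0)=\max_{u\in\mathscr H}\Big\{2\operatorname{Re}(u,e_0)_{L^2(\Gamma)}-\|\nabla u\|^2_{L^2(\Omega)}-\tau\|u\|^2_{L^2(\Gamma)}\Big\}.
$$
Let $W_j$ be the same maximum over $H^1(\Omega\cap\{|z|>4r_j\})$, with $\Gamma$ replaced by $\Gamma_0\cup\dots\cup\Gamma_{j-1}$. Restricting functions shows that $W\le W_j$.

By truncation, the maximizer $u$ for $W_j$ satisfies $0\le u\le(\tau\sqrt{m_0})^{-1}$. It also satisfies $\|\nabla u\|^2\le W_j\le\tau^{-1}$. The function $\phi_ju$, extended by zero, belongs to $\mathscr H$ and gives the same boundary terms as $u$. Moreover,
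$$
\|\nabla(\phi_ju)\|\le\|\nabla u\|+\big(\tau\sqrt{m_0\ell_j}\big)^{-1}.
$$
Hence $0\le W_j-W\le c\,\ell_j^{-1/2}$, where $c$ depends only on $\tau$ and $m_0$.

The number $W_j$ depends continuously on the first $j$ pairs of the string, since these only move and dilate a fixed finite family of disjoint circles. Also $\ell_j\to\infty$ for the limiting string. So the numbers $W$ converge to the one for the limiting domain.

If $\mu$ is the spectral measure of $\mathscr R$ at $e_0$, then $\mu$ is a probability measure on $[0,1]$ and
$$
W=\int\frac{y}{1+(\tau-1)y}\,d\mu(y).
$$
These integrals, for $\tau$ near $1$, determine all moments of $\mu$. So every weak limit point of the measures is the asserted one. $\square$

## 4. Proof of the main results

### 4.1. Preliminaries

We use three standard results.

1. Bounded self-adjoint operators with compact difference have the same essential spectrum. If the difference is of trace class, their absolutely continuous parts are unitarily equivalent. These are the theorems of Weyl and of Kato and Rosenblum [11].
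2. Every compactly supported probability measure on $\mathbb R$ is the spectral measure, at the first basis vector, of exactly one bounded Jacobi matrix with negative off-diagonal entries. The size of the matrix is the cardinality of the support if this is finite, and the matrix is half-infinite otherwise [1].
3. The Brouwer degree is homotopy invariant, and an injective continuous map of an open subset of $\mathbb R^d$ into $\mathbb R^d$ has degree $\pm1$ at each point of its image [5].

The next lemma is a form of the classical correspondence between Jacobi matrices and Stieltjes strings.

**Lemma 4.1.** *(i) Let $A$ be a bounded self-adjoint operator with simple spectrum contained in $(0,\infty)$, and let $\eta>0$. There is a string with $\sum_{j\ge1}(m_j+\ell_j^{-1/2})<\eta$ such that the form $\mathfrak q$, restricted to $\{w_0=0\}$, defines an operator unitarily equivalent to $A$.*

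*(ii) Fix $m_0>0$ and $N\ge1$. Assign to each string of length $N$ the spectral measure of $(J+\mathrm I)^{-1}$ at $e_0$. This is a bijection onto the set of probability measures supported on exactly $N+1$ points of $(0,1]$, one of which is $1$.*

*Proof.* (i) Represent $A$ as a Jacobi matrix with diagonal entries $c_j$, $j\ge1$, and off-diagonal entries $-a_j<0$, $j\ge2$. Let $g=(1,0,0,\dots)$ and
$$
v=A^{-1}g=\|A\|^{-1}\sum_{k\ge0}\big(\mathrm I-A/\|A\|\big)^kg .
$$
The matrix $\mathrm I-A/\|A\|$ is tridiagonal, has norm less than one and has non-negative entries. Its entries next to the diagonal are positive. Hence $v_j>0$, and $v_j$ decays exponentially.

For $s>0$ define
$$
m_j=sv_j^2,\qquad\ell_1^{-1}=sv_1,\qquad\ell_j^{-1}=sa_jv_{j-1}v_j\quad(j\ge2).
$$
The equation $Av=g$ says that $c_jm_j=\ell_j^{-1}+\ell_{j+1}^{-1}$. Also $a_j=(\ell_j\sqrt{m_{j-1}m_j})^{-1}$. By (3.5), the restricted form has matrix $A$. Taking $s$ small gives the required bound.

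(ii) By the second result above, the measures in question correspond bijectively to non-negative singular Jacobi matrices of size $N+1$ with negative off-diagonal entries. The matrix (3.5) is of this kind, and its kernel is spanned by $(\sqrt{m_j})_{j=0}^N$.

Conversely, by the Perron–Frobenius theorem, the kernel of any such matrix is spanned by a positive vector. Since $m_0$ is fixed, this vector determines the $m_j$. The off-diagonal entries then determine the $\ell_j$. The kernel equation forces the diagonal entries to be those in (3.5). $\square$

### 4.2. Proof of Theorem 2.1

Choose positive numbers $\lambda_k$, $k\in\mathbb N$, whose finite subsequential limits form the set $\sigma_{\rm ess}(A)$. If this set is empty, take $\lambda_k=k$. Otherwise take $\lambda_k=s_k+1/k$, where $s_k$ runs through a countable dense subset of $\sigma_{\rm ess}(A)$ and takes each value infinitely often. The operator
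$$
A'=A_{\rm ac}\oplus\operatorname{diag}(\lambda_k)
$$
has the same essential spectrum and the same absolutely continuous part as $A$.

Split $A_{\rm ac}$ according to the intervals $[2^k,2^{k+1})$, $k\in\mathbb Z$, and split each piece into cyclic parts. This gives $A'=\bigoplus_{\alpha\in\mathbb N}A_\alpha$, where each $A_\alpha$ is as in Lemma 4.1(i). We may assume $\varepsilon\le1$. Choose a string for each $A_\alpha$ with
$$
\sum_j\big(m_{\alpha,j}+\ell_{\alpha,j}^{-1/2}\big)<2^{-\alpha}\varepsilon/C_\alpha .
$$
Let $\Omega$ be the domain built from these strings with $R=1$. Its holes have total circumference less than $\varepsilon$.

On the subspace $\{w_0=0\}$ of $\mathfrak h$ the strings decouple, and $\mathfrak q$ becomes the form of $A'$. This subspace has codimension one. Hence $(J+\mathrm I)^{-1}$ differs from $0\oplus(A'+\mathrm I)^{-1}$ by an operator of rank at most one.

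By Lemma 3.2(ii), the operator $X'=(\mathrm I-P)X(\mathrm I-P)$ is compact and $X-X'$ is of trace class. Thus, up to unitary equivalence, $\mathscr R$ is a trace class perturbation of
$$
0\oplus(A'+\mathrm I)^{-1}\oplus X'|_{\ker P}.
$$
A compact operator has no absolutely continuous part and no essential spectrum outside $0$. So $\mathscr R=(\Lambda+\mathrm I)^{-1}$ and $(A'+\mathrm I)^{-1}$ have the same non-zero essential spectrum and unitarily equivalent absolutely continuous parts. The change of variable $\lambda=y^{-1}-1$ gives (1.1).

If $A$ has no absolutely continuous part, all strings have length one, and $Z=\{-1/2\}$. Finally, every closed subset of $[0,\infty)$ is the essential spectrum of a diagonal operator. This proves Theorem 2.1. $\square$

### 4.3. Proof of Theorem 2.2

Dilating $\Omega$ by a factor divides $\Lambda$ by the same factor, so we may assume $\|A\|\le1$. If $A$ acts in a one-dimensional space, a small disc without holes has the required property. Otherwise $(A+\mathrm I)^{-1}$ is unitarily equivalent to multiplication by $y$ in $L^2(\rho)$, where $\rho$ is a probability measure on $[\frac12,1]$. We can choose $\rho$ with $\rho(\{1\})=\frac12$.

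If $\operatorname{supp}\rho$ is infinite, choose for every $N\ge1$ a probability measure $\rho_N$ supported on exactly $N+1$ points of $[\frac12,1]$, such that
$$
\rho_N(\{1\})=\tfrac12,\qquad\rho_N\to\rho\ \text{ weakly}.
$$
If $\operatorname{supp}\rho$ has $N+1$ points, we consider only this $N$ and put $\rho_N=\rho$. Define
$$
\kappa_j:=\inf_{N\ge j}\ \min_p\|p\|_{L^2(\rho_N)},
$$
where $p$ runs over the compact family of monic polynomials of degree $j$ with all zeros in $[0,1]$. Each minimum is positive, because $\rho_N$ has more than $j$ atoms. In the infinite case the minima converge to the corresponding positive minimum for $\rho$. Hence $\kappa_j>0$.

Fix $\delta\in(0,\frac1{12}]$ with $\delta^{-1}-1\ge E$. By Lemma 3.2(i) and (3.6), we can fix $m_0=2\pi R\le m_*$ so small that $X$ is compact and $0\le X\le\delta$ for every string satisfying (3.4). This choice does not depend on the length of the string.

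For such a string and $s\in[0,1]$ put $\mathscr R_s=\mathscr R_0+sX$. Then $\mathscr R_0\le\mathscr R_s\le\mathscr R_1=\mathscr R\le\mathrm I$. Since $\sigma(\mathscr R_0)\subset\{0\}\cup[\frac13,1]$, we have
$$
\sigma(\mathscr R_s)\subset[0,\delta]\cup[\tfrac13,1]. \tag{4.1}
$$
Let $\mu_s$ be the spectral measure of $\mathscr R_s$ at $e_0$, and set
$$
\vartheta_s:=\mu_s([\tfrac13,1]),\qquad\nu_s:=\vartheta_s^{-1}\mu_s|_{[1/3,1]}.
$$
To bound $\vartheta_s$, write $e_0=\mathscr R_0g=\mathscr R_sg-sXg$ with $g=(J+\mathrm I)e_0$, so that $\|g\|\le3$. The component of $e_0$ in the spectral subspace of $\mathscr R_s$ for $[0,\delta]$ then has norm at most $6\delta\le\frac12$. Therefore $\vartheta_s\ge\frac34$.

Our aim is to find a string with $\nu_1=\rho$. We begin with a priori bounds that are uniform in $N$.

**Lemma 4.2.** *There are numbers $\eta_j>0$, depending only on $j$ and $\kappa_j$, with the following property. Suppose that a string of length $N$ satisfies (3.4), and that $\nu_s=\rho_N$ for some $s\in[0,1]$. Then*
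$$
M<4m_0,\qquad\|J\|<2,\qquad a_j>\eta_j\quad(1\le j\le N). \tag{4.2}
$$

*Proof.* The constants are fixed by both $\mathscr R_0$ and $\mathscr R$. Since $\mathscr R_s\le\mathscr R\le\mathrm I$, they form the whole eigenspace of $\mathscr R_s$ for the eigenvalue $1$. Hence $\frac12=\nu_s(\{1\})=m_0/(\vartheta_sM)$, which gives $M\le\frac83m_0$.

By the min-max principle, $\mathscr R_s$ has exactly $N+1$ eigenvalues in $[\frac13,1]$, and the smallest of them is at most $(1+\|J\|)^{-1}+\delta$. All of them must be atoms of $\rho_N$, so they are at least $\frac12$. This gives $\|J\|<2$.

For the last bound write $\chi=\chi_j$ and put
$$
\mathscr R'=\chi\mathscr R_s\chi+(\mathrm I-\chi)\mathscr R_s(\mathrm I-\chi).
$$
Then $0\le\mathscr R'\le\mathrm I$, and $\|\mathscr R'-\mathscr R_s\|\le Ca_j$ by Lemma 3.3. The operator $\chi\mathscr R_0\chi$ has rank at most $j$. So $\chi\mathscr R_s\chi$ has at most $j$ eigenvalues above $\delta$. Let $p$ be a monic polynomial of degree $j$, with all zeros in $[0,1]$, that vanishes at these eigenvalues.

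Fix $\psi\in C_c^\infty(\mathbb R)$ with $0\le\psi\le1$, $\psi=0$ on $[0,\frac1{12}]$ and $\psi=1$ on $[\frac13,1]$. Since $e_0$ lies in the range of $\chi$, we have $(p\psi)(\mathscr R')e_0=0$.

The Fourier representation of $\psi$ gives $\|\psi(\mathscr R_s)-\psi(\mathscr R')\|\le C\|\mathscr R_s-\mathscr R'\|$. Each linear factor of $p$, evaluated at either operator, has norm at most $1$. Replacing the factors one at a time, we obtain
$$
\tfrac{\sqrt3}{2}\,\kappa_j\le\vartheta_s^{1/2}\|p\|_{L^2(\rho_N)}=\|(p\psi)(\mathscr R_s)e_0\|\le Cja_j .
$$
Thus we can take $\eta_j=\kappa_j/(2Cj)$. $\square$

Let $U_N\subset(0,\infty)^{2N}$ be the open set of strings of length $N$ satisfying (4.2). On $U_N$, (3.5) and (3.6) give $\eta_j<a_j\le2\sqrt{m_j/m_{j-1}}$. Therefore
$$
m_0\prod_{k\le j}\frac{\eta_k^2}{4}\le m_j\le4m_0,\qquad1\le\ell_j\le\frac1{\eta_j\sqrt{m_{j-1}m_j}}. \tag{4.3}
$$
So each pair $(m_j,\ell_j)$ ranges over a compact subset of $(0,\infty)^2$ that does not depend on $N$. The number $L_j=m_j/r_j$ likewise stays in a compact subset of $(0,\infty)$. We now fix integers $n_j$ such that (2.2) holds on $\overline{U_N}$ for every $N$.

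**Lemma 4.3.** *For each $N$ under consideration there is a string in $U_N$ with $\nu_1=\rho_N$.*

*Proof.* For $s\in[0,1]$ and a string $x\in\overline{U_N}$, put
$$
\Phi_s(x)=\Big(\int y^k\,d\nu_s\Big)_{k=1}^{2N},\qquad\Phi^*=\Big(\int y^k\,d\rho_N\Big)_{k=1}^{2N}.
$$

We first check that $\Phi_s(x)$ is continuous in $(s,x)$. The number of holes is fixed. Hence nearby strings give domains related by a diffeomorphism that is $C^1$-close to the identity and is a similarity on each boundary circle. It induces a unitary identification of the spaces $L^2(\Gamma)$ that preserves every $e_j$. After this identification, $\mathscr R$ and $\mathscr R_0$ are norm continuous in $x$. Continuity of $\Phi_s(x)$ now follows from the gap in (4.1).

Each of the measures $\nu_s$ and $\rho_N$ is supported on at most $N+1$ points, one of which is $1$. Any two of them are therefore supported together on at most $2N+1$ points. They coincide as soon as their moments of orders $0,\dots,2N$ do. This has two consequences.

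First, $\Phi_s(x)=\Phi^*$ implies $\nu_s=\rho_N$. By Lemma 4.2 this cannot happen for $x\in\partial U_N$.

Second, $\Phi_0$ is injective by Lemma 4.1(ii). The same lemma provides a string with $\nu_0=\rho_N$. For this string $M=2m_0$ and $\|J\|\le1$, so it satisfies (3.4). It belongs to $U_N$ by Lemma 4.2 with $s=0$, a case in which the integers $n_j$ play no role.

It follows that
$$
\deg(\Phi_1,U_N,\Phi^*)=\deg(\Phi_0,U_N,\Phi^*)=\pm1 .
$$
Hence $\Phi_1(x)=\Phi^*$ has a solution in $U_N$. $\square$

We can now finish the proof. Suppose first that $\operatorname{supp}\rho$ has $N+1$ points, and take the string given by Lemma 4.3. The $N+1$ eigenvalues of $\mathscr R$ in $[\frac13,1]$ are then exactly the points of $\operatorname{supp}\rho$.

Suppose next that $\operatorname{supp}\rho$ is infinite. By (4.3), a subsequence of the strings given by Lemma 4.3 converges entrywise to an infinite string. This string satisfies (2.2) with the same integers $n_j$. It also satisfies (3.4): the bound on $M$ follows from Fatou's lemma, and the bound on $\|J\|$ passes to the limit on finitely supported sequences.

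By Lemma 3.5 and the gap in (4.1), the limiting domain has
$$
\nu_1=\lim_N\rho_N=\rho .
$$
By Lemma 3.4, $\nu_1$ is the spectral measure of a cyclic vector for the part of $\mathscr R$ in $[\frac13,1]$.

In both cases, this part of $\mathscr R$ is unitarily equivalent to multiplication by $y$ in $L^2(\rho)$. Hence the part of $\Lambda$ in $[0,2]$ is unitarily equivalent to $A$.

The remaining part of $\mathscr R$ has spectrum in $[0,\delta]$. It is compact, because $X$ is compact and therefore
$$
\sigma_{\rm ess}(\mathscr R)=\sigma_{\rm ess}(\mathscr R_0)\subset\{0\}\cup[\tfrac13,1].
$$
So the remaining part $B$ of $\Lambda$ has compact resolvent and satisfies $B\ge\delta^{-1}-1\ge E$. The domain is built from one string centred at $z_1=0$, so $Z\subset\{0\}$. This proves Theorem 2.2. $\square$

## References

[1] N. I. Akhiezer, *The Classical Moment Problem and Some Related Questions in Analysis*, Oliver & Boyd, Edinburgh, 1965.

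[2] W. Arendt, A. F. M. ter Elst, The Dirichlet-to-Neumann operator on rough domains, *J. Differential Equations* 251 (2011), 2100–2124.

[3] J. Behrndt, A. Khrabustovskyi, Construction of self-adjoint differential operators with prescribed spectral properties, *Math. Nachr.* 295 (2022); arXiv:1911.04781.

[4] Y. Colin de Verdière, Construction de laplaciens dont une partie finie du spectre est donnée, *Ann. Sci. École Norm. Sup.* 20 (1987), 599–615.

[5] K. Deimling, *Nonlinear Functional Analysis*, Springer, Berlin, 1985.

[6] A. Girouard, A. Henrot, J. Lagacé, From Steklov to Neumann via homogenisation, *Arch. Ration. Mech. Anal.* 239 (2021), 981–1023.

[7] A. Girouard, M. Karpukhin, J. Lagacé, Continuity of eigenvalues and shape optimisation for Laplace and Steklov problems, *Geom. Funct. Anal.* 31 (2021), 513–561.

[8] R. Hempel, T. Kriecherbauer, P. Plankensteiner, Discrete and Cantor spectrum for Neumann Laplacians of combs, *Math. Nachr.* 188 (1997), 141–168.

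[9] R. Hempel, L. A. Seco, B. Simon, The essential spectrum of Neumann Laplacians on some bounded singular domains, *J. Funct. Anal.* 102 (1991), 448–483.

[10] P. Jammes, Prescription du spectre de Steklov dans une classe conforme, *Anal. PDE* 7 (2014); arXiv:1209.4571.

[11] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, Berlin, 1976.

[12] A. Khrabustovskyi, J. Taskinen, Homogenization and operator estimates for Steklov problems in perforated domains, arXiv:2603.25094 (2026).

[13] J. Martin, On continuous spectrum of the linearised water-wave problem in bounded domains, *Ann. Acad. Sci. Fenn. Math.* 38 (2013), 413–431.

[14] S. A. Nazarov, J. Taskinen, On the spectrum of the Steklov problem in a domain with a peak, *Vestnik St. Petersburg Univ. Math.* 41 (2008), 45–52.

[15] S. A. Nazarov, J. Taskinen, On essential and continuous spectra of the linearized water-wave problem in a finite pond, *Math. Scand.* 106 (2010), 141–160.

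[16] S. A. Nazarov, J. Taskinen, "Blinking eigenvalues" of the Steklov problem generate the continuous spectrum in a cuspidal domain, *J. Differential Equations* 269 (2020); arXiv:1807.00514.

[17] B. Simon, The Neumann Laplacian of a jelly roll, *Proc. Amer. Math. Soc.* 114 (1992), 783–785.
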